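\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\itwo}{\frac{\infty}{2}}
\newcommand{\vac}{\mathit{vac}}
\newcommand{\Th}{\mathsf{th}}
\newcommand{\rr}{\mathsf r}
\newcommand{\res}{\mathsf{res}}
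\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Local algebra and $\beta\gamma$ systems on Fano cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Movshev proposed to define the space of states of the $\beta\gamma$ system on the cone over a Fano manifold as a limit of local cohomology groups of schemes of polynomial loops. He conjectured that for large index these schemes are Gorenstein, and that the limit exists, is self-dual, and is a positive energy representation of the Virasoro and current algebras. He proved this, without the Lie algebra action, for pure spinors.

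We show that on every Fano cone the Gorenstein property implies all the rest of the conjecture. In particular the conjecture holds in full for pure spinors. It also holds whenever the index is large compared with the coindex, but no absolute bound on the index suffices. For homogeneous varieties of Picard number one, we show that the cones over the quasimap spaces are Gorenstein exactly when $c_2$ is an integer multiple of the square of the hyperplane class.
\end{abstract}
\tableofcontents

\section{Introduction}
A $\beta\gamma$ system is a two-dimensional field theory whose classical solutions are holomorphic maps from a curve to a target $\cX$, together with conjugate momenta. Informally, its states are distributions on the space of maps $\C^\times\to\cX$, supported on the maps that extend to $\C$. The target that occurs in the pure spinor superstring is a singular cone. Movshev \cite{M} gave a meaning to such distributions on a cone by using local cohomology. We recall his construction and then state what we prove about it.

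\subsection{Regularization}
Let $V=\C^n$ and let $X\subset\PP(V)$ be a smooth connected projective variety of positive dimension with $K_X=\OO(-a)$, $a\ge1$. Let $\cX\subset V$ be the cone over $X$, and put
\[U=\cX\setminus0,\qquad d=\dim\cX,\qquad k=d-a.\]
For $N\le N'$ let $\cZ(N,N')$ be the scheme of Laurent polynomials $\gamma(z)=\sum_{j=N}^{N'}\gamma_jz^j$ that satisfy the equations of $\cX$. The regularization of \cite{M} uses the algebras
\begin{equation*}
A_N^{N'}=\C[\cZ(N,N')].\tag{P}
\end{equation*}
They are generated by the \emph{modes} $\lambda_j(\gamma)=\lambda(\gamma_j)$, $\lambda\in V^*$. A \emph{weight} is a pair $w=(p,u)$ consisting of a degree $p$ and an energy $u$. The mode $\lambda_j$ has weight $(1,j)$. For $N\le0\le N'$ let $\fa$ be the ideal generated by the negative modes, and put
\[H^i(N,N')=H_\fa^{i+\operatorname{ht}\fa}(A_N^{N'}).\]
The weights on this group are shifted by a constant specified in Section~\ref{S:finite}.

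Let $\g\subset\mathfrak{gl}(V)$ be the Lie algebra of linear symmetries of $\cX$. It contains the identity $I$. The Lie algebra
\[\fL=\mathrm{Vect}(\C^\times)\ltimes\g[z,z^{-1}]\]
acts on polynomial loops, but it does not preserve any $\cZ(N,N')$. In the next statement $a$ is the index $\ind X$. We write $\coind X=\dim X-\ind X$, so that $k=\coind X+1$.

\begin{conjecture}[{\cite[Conjecture 1]{M}}]\label{C:main}
Suppose that $\C[\cX]$ is Gorenstein and $\ind X$ is large (at least $2$). Then:
\begin{enumerate}
\item All the algebras $A_N^{N'}$ are Gorenstein.
\item One can define a limit $H^{i+\itwo}=\bigoplus_w\varinjlim_N\varprojlim_{N'}H^i(N,N')^w$.
\item There is a nondegenerate pairing $H^{i+\itwo}\otimes H^{k-i+\itwo}\to\C$.
\item A central extension of $\fL$ acts on $H^{i+\itwo}$, with energies bounded from below and compatibly with the pairing.
\item $\dim H^i(N,N')^w$ is bounded by a constant independent of $N,N'$.
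\end{enumerate}
\end{conjecture}

The main theorem of \cite{M} is this conjecture for the cone of pure spinors, with the action of $\fL$ omitted.

For homogeneous $X$ the scheme $\cZ(N,N')$ may have nilpotents (Remark~\ref{R:examples}), and a second regularization is natural. Let $X=G/P\ne\PP^1$, with $G$ simple and $P$ a maximal parabolic subgroup, embedded by the ample generator $h$ of $\Pic X$. The variety $Q_m=\PP(\cZ(0,m))_{\rm red}$ is Drinfeld's space of quasimaps of degree $m$. We put
\begin{equation*}
A_N^{N'}=\Gamma(\cZ(N,N')_{\rm red}\setminus0,\OO)\cong\bigoplus_{p\ge0}H^0(Q_{N'-N},\OO(p)).\tag{Q}
\end{equation*}

\subsection{Formulation of the results}
\begin{theorem}\label{T:main}
Let $a\ge1$ be arbitrary. Use either regularization, and suppose that $A_N^{N'}$ is Gorenstein for all $N\le N'$. Then items 2--5 of Conjecture~\ref{C:main} hold, including the action of $\fL$. Moreover:
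\begin{enumerate}
\item[(a)] In each weight the system $H^i(N,N')^w$ is constant for $-N,N'\gg0$.
\item[(b)] $H^{i+\itwo}$ vanishes unless $0\le i\le k$, and is nonzero for $i=0$ and $i=k$.
\item[(c)] The cocycle $c$ of the central extension does not depend on $i$. The Virasoro central charge is $2\dim\cX$. If $\xi,\eta\in\g$ annihilate a point $x\in U$, then $c(\xi z,\eta z^{-1})=-\tr_{T_xU}(\xi\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Items 2 and 5, statement (a) and the energy bound are Proposition~\ref{P:stable}. Item 3 and (b) then follow from Section~\ref{S:finite}. The action is Proposition~\ref{P:action}, and (c) is Proposition~\ref{P:charge}.
\end{proof}

\begin{theorem}\label{T:spinor}
Conjecture~\ref{C:main} holds in full for the cone of pure spinors. The Virasoro algebra acts with central charge $22$, the affine algebra $\widehat{\mathfrak{so}}_{10}$ with level $-3$, and the dilation current with level $-4$.
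\end{theorem}
\begin{proof}
For this cone all the algebras (P) are Gorenstein by \cite[Section 2]{M}. Apply Theorem~\ref{T:main} and formula \eqref{E:level}.
\end{proof}

The next two theorems concern item 1.

\begin{theorem}\label{T:hom}
For $X=G/P$ as above and the algebras (Q), the following are equivalent: all $A_N^{N'}$ are Gorenstein; $A_0^1$ is Gorenstein; $c_2(X)\in\Z h^2$. These conditions hold, and hence so do items 1--5, for exactly the following varieties:
\begin{enumerate}
\item[(i)] those attached to an end vertex of a Dynkin diagram, except the Lagrangian Grassmannians $\mathrm{LG}(r,2r)$ with $r$ odd and the adjoint variety of $G_2$;
\item[(ii)] the ordinary, orthogonal and symplectic Grassmannians $\Gr(r,2r)$, $\mathrm{OG}(r,3r+2)$ and, for even $r$, $\mathrm{SG}(r,3r-2)$.
\end{enumerate}
For all other $X=G/P\neq\PP^1$ of Picard number one, item 1 fails for the algebras (P) as well.
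\end{theorem}

\begin{theorem}\label{T:index}
Consider Conjecture~\ref{C:main} as stated, for the algebras (P).
\begin{enumerate}
\item[(a)] It is false for $\Gr(2,r)$, $r\ge5$, which has index $r$.
\item[(b)] There is a function $a_0$ such that it is true in full whenever $\ind X\ge a_0(\coind X)$.
\end{enumerate}
\end{theorem}
Both theorems are proved in Section~\ref{S:class}.

\paragraph{Earlier work}
The Thom classes, the pairing on a finite interval and the double limit are due to Movshev \cite{M}. His control of the limit rests on the combinatorics of a Hasse diagram special to pure spinors. We replace it by a local product decomposition valid on every cone. One step of that decomposition is taken from Drinfeld's proof of the Grinberg--Kazhdan theorem \cite{D}.

Quadrics were treated by BRST methods in \cite{AA,Mq}. The numbers in Theorem~\ref{T:spinor} are the ones known to physicists \cite{BN}. The paper \cite{ELS} gives evidence for a larger affine $E_6$ symmetry, and mentions unpublished work of Movshev on it. For smooth targets, states are realized as distributions on formal loops in \cite{KV}, and the second Chern character is the familiar anomaly \cite{GMS,N}. The condition $c_2(X)\in\Z h^2$ is an integral form of its vanishing on $U$. For the Chern classes of Grassmannians compare \cite{AC}. The Gorenstein property of zastava spaces for simply laced groups is due to Braverman and Finkelberg \cite{BF}. We use Kato's theorem \cite{Ka} on the singularities of $Q_m$.

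\paragraph{The structure of the paper}
Section~\ref{S:local} shows that near a constant loop the conditions at $z=0$ and at $z=\infty$ are Tor-independent. Section~\ref{S:thom} deduces a base change formula for Thom classes. Sections~\ref{S:finite} and~\ref{S:bounds} construct the bidirect system and prove that it stabilizes. In Section~\ref{S:limit} the positive part of $\fL$ acts by pullback, the negative part acts by pushforward, and base change gives the commutation relations. Section~\ref{S:class} deals with item 1.

\paragraph{What was left out of scope}
We do not construct a vertex algebra structure on $H^{\bullet+\itwo}$, and we treat only linear symmetries of the cone. We do not classify all Fano manifolds satisfying item 1. The function $a_0$ is not made explicit.

\paragraph{General conventions}
In Sections~\ref{S:local}--\ref{S:limit} all $A_N^{N'}$ are assumed Gorenstein. We write $\sP$ for the polynomial ring in the modes in $[N,N']$. In both regularizations $A_N^{N'}$ is a finite $\sP$-module. For a $\sP$-module $K$ and $x\in V$, $K_x$ denotes the localization at $x$ over the ring $\C[V]$ of zero modes, and $K_u$ denotes the part of energy $u$. For $x\in U$ we put $\OO_x=\OO_{U,x}$, and we choose linear forms $y=(y^1,\dots,y^d)$ that are \'etale coordinates on $U$ at $x$. Multiplication by $z$ and the substitution $z\mapsto z^{-1}$ identify the algebras attached to intervals of equal length. For commutative algebra we refer to \cite{BH}.

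\section{The local structure of $\cZ(N,N')$}\label{S:local}
\subsection{Dimensions and jets}
Let $\cZ_m^\circ\subset\cZ(0,m)$ be the open set of nowhere vanishing polynomials of degree exactly $m$. It is a $\C^\times$-torsor over the scheme of maps $\PP^1\to X$ of degree $m$. The tangent bundle of $U$ descends to a bundle $\cT$ on $X$, which is an extension of $T_X$ by the trivial subbundle spanned by the Euler field. If $H^1(\gamma^*\cT)=0$, then $\cZ_m^\circ$ is smooth of dimension $d+am$ at $\gamma$, with tangent space $H^0(\gamma^*\cT)$.

For $X=G/P$ this applies to every $\gamma$. In addition $Q_m$ is irreducible, being the image of the space of genus zero stable maps to $\PP^1\times X$ of bidegree $(1,m)$, which is irreducible by \cite{KP}. So in case (Q) the scheme $\cZ(N,N')$ is generically reduced, and $\Spec A_N^{N'}$ agrees with its reduction away from the vertex.

\begin{lemma}\label{L:free}
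For each $x\in U$ there is $m_0\ge1$ with the following property. For every $r\ge1$ there is $\gamma\in\cZ^\circ_{rm_0}$ such that $\gamma=x+O(z^r)$ and all summands of $\gamma^*\cT$ have degree at least $r$.
\end{lemma}
\begin{proof}
Every point of a Fano manifold lies on a rational curve along which the tangent bundle is ample \cite[IV.3.9, V.2.13]{Ko}. So there is $\delta\in\cZ_{m_0}^\circ$ with $\delta(0)=x$ and $\delta^*T_X$ ample. View $\delta$ as a homogeneous map $\C^2\setminus0\to U$. Its differential $\OO(1)^{2}\to\delta^*\cT$ has the Euler field in its image. A quotient line bundle of $\delta^*\cT$ of degree $\le0$ would therefore be a quotient of $\delta^*T_X$. Hence $\delta^*\cT$ is ample. Take $\gamma(z)=\delta(z^r)$.
\end{proof}

\begin{lemma}\label{L:dim}
$\dim A_N^{N'}=d+a(N'-N)$.
\end{lemma}
\begin{proof}
The scheme $\cZ(0,m)$ is equidimensional because $A_0^m$ is Cohen--Macaulay. If $X$ is covered by lines, then a line through a general point is free, and its covers give smooth points of dimension $d+am$.

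Otherwise choose $x$ lying on no line, and a polynomial $f$ of degree $m$ with simple roots. Suppose that $f(z)x$ is a limit of loops that induce nonconstant maps to $X$. The limit of their graphs is a connected cycle, consisting of $\PP^1\times\{x\}$ and a nonempty set of vertical curves. Intersecting with a general hyperplane shows that the vertical part over $z_0$ has degree at most $\operatorname{ord}_{z_0}f\le1$. This gives a line through $x$, a contradiction. Thus the loops of the form $f(z)x$ fill a component, and $\dim\cZ(0,m)=d+m$ for all $m$. Lemma~\ref{L:free} now forces $a=1$.
\end{proof}

\begin{lemma}\label{L:jets}
There is a nondecreasing unbounded function $\phi:\Z_{\ge0}\to\Z_{\ge0}$ such that for every $x\in U$ the surjection $\OO_x[y^\mu_j:j\ge1]\to(A_0^m)_x$ is bijective in energies $\le\phi(m)$.
\end{lemma}
\begin{proof}
The source is the localized ring of functions on the arcs of $U$. A function of energy $\le r$ depends only on the $r$-jet, and the scheme of $r$-jets of $U$ is integral. For $\gamma$ as in Lemma~\ref{L:free} we have $H^1(\gamma^*\cT(-r-1))=0$. So the map from $\cZ^\circ_{rm_0}$ to $r$-jets is smooth at $\gamma$, hence dominant. Take $\phi(m)=\lfloor m/m_0\rfloor$, with $m_0$ chosen for one fixed point of $U$.
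\end{proof}

\subsection{Separation of the conditions at $0$ and $\infty$}
Fix $x\in U$ and $M\le0\le M'$. Let $\Lambda$ be the ring of formal power series in the coefficients of $y(z)-y(x)$, where $y(z)=\sum_{j=M}^{M'}y_jz^j$. A hat denotes completion at the constant loop $x$.

\begin{proposition}\label{P:product}
There are Gorenstein quotients $E_M\twoheadrightarrow\dots\twoheadrightarrow E_0$ and $F^{M'}\twoheadrightarrow\dots\twoheadrightarrow F^0$ of $\Lambda$, with $F^0=\Lambda/(y_j:j>0)$, such that
\[\hat A_N^{N'}=E_N\otimes^L_\Lambda F^{N'}\qquad(M\le N\le0\le N'\le M')\]
compatibly with restrictions. In particular
\begin{equation}\label{E:tor}
\hat A_N^{N'}=E_N\otimes^L_{E_M}\hat A_M^{N'}=\hat A_N^{M'}\otimes^L_{\hat A_M^{M'}}\hat A_M^{N'}.
\end{equation}
\end{proposition}
\begin{proof}
Let $S$ be a local Artin $\C$-algebra. Every $y(z)\in y(x)+\fm_S[z,z^{-1}]^d$ has a unique lift to $U(S[z,z^{-1}])$ that reduces to $x$. For $s\ge0$ let $E_N^s$ be the complete local ring classifying those $y(z)$ with modes in $[N,s]$ whose lift has no modes below $N$. If $y(z)$ has no positive modes, then neither has its lift. So $E_N^0=\hat\OO_{\cZ(N,0),x}$. We first compare $E_N^s$, for large $s$, with a local ring of some $\cZ(N,m)$.

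\emph{Step 1: Newton's method} (compare \cite{D}). Let $\partial_\mu$ be the coordinate vector fields. Choose $\Delta\in\C[\cX]$, homogeneous of degree $e\geq 1$, such that $\Delta(x)\ne0$, the map $y$ is \'etale where $\Delta\ne0$, and $\Delta\partial_\mu$ preserves $\C[\cX]$. By induction
\begin{equation}\label{E:pole}
\partial^\alpha\C[\cX]\subset\Delta^{1-2|\alpha|}\C[\cX]\qquad(\alpha\ne0).
\end{equation}
Take $s\ge2e|N|$. Let $D(S)$ be the set of $\beta\in\cX(S((z)))$ that have no modes below $N$ and reduce to $x+O(z^{s+1})$ modulo $\fm_S$. By \'etaleness $\beta$ is determined by $y(\beta)$. Put $q_\beta=z^{s+1}\Delta(\beta)^2$. For $b\in S[[z]]^d$ define a new point $\beta*b$ by Taylor's formula:
\[f(\beta*b)=\sum_\alpha(\partial^\alpha f)(\beta)\,(q_\beta b)^\alpha/\alpha!,\qquad f\in\C[\cX].\]
If $f$ has degree $p$, then by \eqref{E:pole} and homogeneity the term with $\alpha\ne0$ lies in $z^{pN+|\alpha|}\Delta(z^{-N}\beta)S[[z]]$. So the series converges, and
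\[\beta*b\in D(S),\qquad y(\beta*b)=y(\beta)+q_\beta b,\qquad q_{\beta*b}\in q_\beta S[[z]]^\times.\]
By Weierstrass division, each element of $z^NS[[z]]$ is uniquely the sum of an element of $q_\beta S[[z]]$ and a Laurent polynomial with modes in $[N,s]$. Put $W=\operatorname{Spf}E_N^s\subset D$. It follows that
\[W(S)\times S[[z]]^d\to D(S),\qquad(\eta,b)\mapsto\eta*b,\]
is a bijection. Let $\rho:D\to W$ be the resulting projection.

\emph{Step 2: a global model.} Take $\gamma\in\cZ^\circ_m$ from Lemma~\ref{L:free}, with $r>s$. The formal neighborhood $Y$ of $\gamma$ in $\cZ(N,m)$ is a subfunctor of $D$. We claim that $\rho:Y\to W$ is formally smooth.

Let $S'\to S$ be a small extension with kernel $\C\epsilon$. Let $\beta=\eta*b\in Y(S)$, and let $\eta'\in W(S')$ lift $\eta$. Lift $b$ to $b'$ and put $\beta_0=\eta'*b'$. Since $U$ is smooth, $z^{-m}\beta\in U(S[z^{-1}])$ lifts to some $z^{-m}\beta_\infty\in U(S'[z^{-1}])$. Then $\beta_0-\beta_\infty=\epsilon v$, where $v$ is a section of $\gamma^*\cT$ on the punctured formal disc. Since $H^1(\gamma^*\cT(-s-1))=0$, we can write $v=v_\infty-v_0$, with $v_\infty$ regular on $\PP^1\setminus0$ and $v_0=O(z^{s+1})$. The point $\beta_0+\epsilon v_0=\beta_\infty+\epsilon v_\infty$ lies in $Y(S')$. Adding $\epsilon v_0$ changes only $b'$, so this point projects to $\eta'$. This proves the claim.

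The relative tangent space is $H^0(\gamma^*\cT(-s-1))$, of dimension $am-ds$. Therefore
\begin{equation}\label{E:model}
\hat\OO_{\cZ(N,m),\gamma}\cong E_N^s[[t_1,\dots,t_{am-ds}]].
\end{equation}

\emph{Step 3: cutting down.} In case (P), \eqref{E:model} and Lemma~\ref{L:dim} show that $E_N^s$ is Gorenstein of dimension $d-aN+ds$. Its quotient by the $ds$ positive modes of $y$ is $E_N^0$, of dimension $d-aN$. So these modes form a regular sequence. Taking $s\ge M'$, we find that $E_N:=E_N^{M'}$ is Gorenstein of dimension $d-aN+dM'$.

In case (Q) the same argument applies to $(E_N^s)_{\rm red}$. Its quotient by the positive modes is Cohen--Macaulay, and is a quotient of the generically reduced ring $E_N^0$ by a nilpotent ideal. Hence it is reduced. A local ring that is reduced modulo a regular sequence is reduced, so all intermediate quotients are reduced as well. Thus $E_N:=(E_N^{M'})_{\rm red}$ is Gorenstein of dimension $d-aN+dM'$.

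\emph{Step 4.} Define $F^{N'}$ in the same way, using the condition that the lift has no modes above $N'$. It is Gorenstein of dimension $d+aN'-dM$. The ring $E_N\otimes_\Lambda F^{N'}$ is $\hat\OO_{\cZ(N,N'),x}$ in case (P), and a quotient of this ring by a nilpotent ideal in case (Q). Its dimension is
\[d+a(N'-N)=\dim E_N+\dim F^{N'}-\dim\Lambda.\]
Two Cohen--Macaulay quotients of a regular local ring that meet properly are Tor-independent, and their tensor product is Cohen--Macaulay. (Apply the acyclicity lemma to the minimal resolution of one, tensored with the other.) In case (Q) the tensor product is generically reduced, hence reduced. In both cases it equals $\hat A_N^{N'}$. Formula \eqref{E:tor} follows by associativity.
\end{proof}

\section{Digression to Thom classes}\label{S:thom}
Put $Z(N,N')=\Spec A_N^{N'}$, and let $S$ be a Gorenstein local Artin $\C$-algebra. For $[N,N']\subset[M,M']$, a \emph{deformed inclusion} is an $S$-morphism $g:Z(N,N')_S\to Z(M,M')_S$ that commutes with dilations and reduces to the standard map modulo $\fm_S$.

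The corresponding map $g^*:B\to B'$ is a finite homomorphism of graded Gorenstein algebras. Put $e=\dim B-\dim B'$. Then $\RHom_B(B',B)$ is a free $B'$-module of rank one placed in cohomological degree $e$. Following \cite{M}, we call a homogeneous generator
\[g_*:B'\to B[e]\]
a \emph{Thom class}. It is a morphism in the derived category of $B$, and it is unique up to $S^\times$. Its degree depends only on the $a$-invariants of $B$ and $B'$. A composite of Thom classes is a Thom class.

Let $\fm$ be the ideal of the vertex. The component of highest degree in $H_\fm^{\dim A}(A)$ is a line, and a \emph{residue} is a nonzero functional $\res$ supported on this component. By local duality $g_*$ is bijective on the highest components. So a choice of residues determines a unique $g_*$ with $\res\circ g_*=\res$, and this choice is functorial in $g$.

\begin{lemma}[base change]\label{L:base}
Let $M\le N\le N'\le M'$, and let
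\[Z(N,N')_S\xrightarrow{f_+}Z(N,M')_S\xrightarrow{f_-}Z(M,M')_S,\qquad
Z(N,N')_S\xrightarrow{g_-}Z(M,N')_S\xrightarrow{g_+}Z(M,M')_S\]
be deformed inclusions with $f_-f_+=g_+g_-$. Then
\[g_+^*\circ f_{-*}=\kappa\; g_{-*}\circ f_+^*\]
for some $\kappa\in S$. If $S=\C$, then $\kappa\ne0$.
\end{lemma}
\begin{proof}
Write $B,B_1,B_2,B_{12}$ for the rings of $Z(M,M')_S$, $Z(N,M')_S$, $Z(M,N')_S$, $Z(N,N')_S$, and put $e=a(N-M)$. Both sides lie in $\Ext^e_B(B_1,B_2)$. The ring $B_2$ is Cohen--Macaulay, and all $\Tor^B_i(B_1,B_2)$ have support of codimension at least $e$ in $\Spec B_2$. Hence
\[\Ext^e_B(B_1,B_2)=\Ext^e_{B_2}(B_1\otimes_BB_2,B_2).\]
The map $B_1\otimes_BB_2\to B_{12}$ is bijective at the generic points and onto away from the vertex. This is clear for $S=\C$, and follows in general from Nakayama's lemma and the $S$-flatness of $B_{12}$. So its kernel has codimension $>e$ and its cokernel has codimension $\ge e+2$. The group above is therefore $\Ext^e_{B_2}(B_{12},B_2)=B_{12}\,g_{-*}$. This gives the formula with a homogeneous element $\kappa\in B_{12}$. Its degree does not depend on the deformation, so it remains to show that $\kappa$ is a nonzero constant when $S=\C$.

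After a shift we may assume that $N\le0\le N'$. Complete at $x\in U$, and let $\theta$ generate $\Ext^e_{E_M}(E_N,E_M)$. For $L=N'$ or $M'$, the $E_M$-module $\hat A_M^L=E_M\otimes^L_\Lambda F^L$ has finite projective dimension. With \eqref{E:tor} this gives
\[\RHom_{E_M}(E_N,E_M)\otimes^L_{E_M}\hat A_M^L=\RHom_{\hat A_M^L}(\hat A_N^L,\hat A_M^L).\]
So up to units both completed Thom classes are base changes of $\theta$. These base changes commute with restriction. Thus $\kappa(x)\ne0$ for every $x\in U$. A homogeneous function of positive degree has a zero on $U$, so $\kappa$ is a nonzero constant.
\end{proof}

\section{Finite approximations to the space of states}\label{S:finite}
\subsection{The bidirect system}
By Lemma~\ref{L:dim}, $H^i(N,N')=H_\fa^{i-aN}(A_N^{N'})$. It vanishes for $i<0$. Local cohomology depends only on the radical of the ideal. So for every deformed inclusion, $g^*$ and $g_*$ induce $S$-linear maps on local cohomology. The standard inclusions give
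\[\rr:H^i(N,M')\to H^i(N,N'),\qquad\Th:H^i(N,N')\to H^i(M,N').\]

For $N=0$ the only nonzero group is $H^0(0,N')=A_0^{N'}$. We call $\vac=\Th(1)\in H^0(N,N')$ the \emph{vacuum}. After localization at $x\in U$, the map $\Th$ identifies $A_0^{N'}$ with the submodule of $H^0(N,N')$ killed by the kernel of $A_N^{N'}\to A_0^{N'}$. Thus
\begin{equation}\label{E:inj}
f\mapsto f\,\vac\ \text{ is injective on }(A_0^{N'})_x.
\end{equation}

By Lemma~\ref{L:base} we can scale the vacua so that they are preserved by $\rr$. We scale $\Th$ so that it preserves them too, and choose residues preserved by $\Th$. By the same lemma $\rr$ and $\Th$ then commute, and we have a bidirect system. Other choices rescale $H^i(N,N')$ by a constant depending only on $N$.

Linear symmetries and loop rotations act on the line $\C\vac$ by a character. We twist their action on $H^i(N,N')$ by its inverse. Then $\vac$ has weight $(0,0)$, and $\rr$ and $\Th$ are equivariant.

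\subsection{The pairing}
Let $\fb$ be generated by the modes $\lambda_j$, $j\ge0$. For $A=A_N^{N'}$, $\alpha\in H_\fa^\bullet(A)$ and $\beta\in H_\fb^\bullet(A)$, put $\langle\alpha,\beta\rangle=\res(\alpha\cup\beta)$. For a deformed inclusion of codimension $e$ the projection formula gives
\begin{equation}\label{E:adjoint}
\langle g_*\alpha,\beta\rangle=\langle\alpha,g^*\beta\rangle,\qquad
\langle g^*\alpha,\beta\rangle=(-1)^{e|\alpha|}\langle\alpha,g_*\beta\rangle.
\end{equation}
The next lemma is proved as in \cite[Section 4]{M}.

\begin{lemma}\label{L:perfect}
The weight spaces of $H^\bullet_\fa(A)$ are finite-dimensional and its energies are bounded below. The pairing $\langle\ ,\ \rangle$ is perfect on weight spaces.
\end{lemma}
\begin{proof}
The only nonzero group $T_\fa=H^\bullet_\fa(\sP)$ has a basis of monomials with negative exponents in the negative modes and nonnegative exponents in the others. Its energies are bounded below. Its weight spaces are finite-dimensional, because $2u+p$ is positive on $\lambda_j$ for $j\ge0$ and on $\lambda_j^{-1}$ for $j<0$. The residue makes $T_\fa$ and the analogous module $T_\fb$ graded dual $\sP$-modules.

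Let $F$ be a finite free bigraded $\sP$-resolution of $A$. Since $A$ is Gorenstein, $F^*$ is a shifted resolution of $A$, and the evaluation $F^*\otimes F\to\sP$ factors in the derived category through the product of $A$. The complexes $F^*\otimes T_\fa$ and $F\otimes T_\fb$ compute the two local cohomologies. They are graded duals, and their duality induces $\langle\ ,\ \rangle$.
\end{proof}

The involution $\sigma:\gamma(z)\mapsto z^{-1}\gamma(z^{-1})$ exchanges $\fa$ and $\fb$. For $N<0\le N'$ the formula $(\alpha,\beta)=\langle\alpha,\sigma^*\beta\rangle$ therefore gives a perfect pairing
\begin{equation}\label{E:pairing}
H^i(N,N')\otimes H^{k-i}(-1-N',-1-N)\to\C.
\end{equation}
Here we used $\dim A-(i-aN)=(k-i)+a(N'+1)$. In particular $H^i(N,N')=0$ for $i>k$.

By \eqref{E:adjoint}, $\Th$ on the first factor is adjoint to $\rr$ on the second. The restriction from $N'+1$ to $N'$ on the first factor is adjoint to $(-1)^{ai}t(N,N')\Th$, for some nonzero constant $t(N,N')$. The adjoint squares commute, and evaluating them on $\vac$ shows that $t(N,N')$ does not depend on $N$. We rescale \eqref{E:pairing} by constants depending on $i$ and $N'$, so that $\rr$ and $\Th$ become exactly adjoint on both sides.

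Finally, \eqref{E:pairing} pairs the weight $(p,u)$ with
\begin{equation}\label{E:dualweight}
(p_0-p,\ u_0+u+p)
\end{equation}
for certain constants $p_0,u_0$. They do not depend on $N,N'$, because the structure maps are nonzero, mutually adjoint, and preserve weights.

\section{Bounds on weights and on dimensions of weight spaces}\label{S:bounds}
\subsection{Localization at a constant loop}
\begin{lemma}\label{L:edge}
Let $x\in U$ and $B=(A_N^0)_x$. Then $H^i(N,0)_{x,u}=\Ext^i_{\OO_x}(B_{-u},\OO_x)$. For $i=0$, a class $\alpha$ corresponds to the map $f\mapsto f\alpha\in\OO_x\vac$.
\end{lemma}
\begin{proof}
The ring $B$ has energies $\le0$, and $B_0=\OO_x$. So $H^\bullet_\fa(B)=\varinjlim_r\Ext_B^\bullet(B/B_{<-r},B)$. For an $\OO_x$-module $K$ the Thom class gives $\Ext_B^{i-aN}(K,B)=\Ext^i_{\OO_x}(K,\OO_x)$. The module $B/B_{<-r}$ is filtered by the $\OO_x$-modules $B_{-u}$, $0\le u\le r$, and these contribute in distinct energies.
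\end{proof}

\begin{proposition}\label{P:loc}
Let $x\in U$ and $N\le0\le N'\le M'$.
\begin{enumerate}
\item $H^i(N,N')_x$ has no negative energies.
\item $\rr:H^i(N,M')_x\to H^i(N,N')_x$ is bijective in energies $\le\phi(N')$.
\item In energies $\le\phi(-N)$ we have $H^i(N,M')_x=0$ for $i>0$. In these energies $H^0(N,M')_x\to H^0(N,0)_x$ is onto, with kernel $\sum_{j>0,\,\mu}y_j^\mu H^0(N,M')_x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B$ be obtained from $A_N^{M'}$ by inverting all polynomials of energy zero that do not vanish at the constant loop $x$. Such a polynomial is the sum of a function of the zero modes and an element of $\fa$. So it already acts invertibly on $H^i(N,M')_x$, and this group is $H_\fa^{i-aN}(B)$. The ring $B$ is graded by energy and has a unique maximal graded ideal. Let $B/J$ be the corresponding localization of $A_N^{N'}$, and let $F_\bullet$ be its minimal graded free resolution.

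By \eqref{E:tor}, the energy-preserving map
\[\Tor_j^{A_N^{M'}}(A_N^{N'},\C_x)\to\Tor_j^{A_0^{M'}}(A_0^{N'},\C_x)\]
is bijective. The ring $(A_0^{M'})_x$ has energies $\ge0$. By Lemma~\ref{L:jets}, the kernel of its map to $(A_0^{N'})_x$ has energies $>\phi(N')$. Hence
\begin{equation}\label{E:generators}
\text{all generators of $F_j$, $j\ge1$, have energy $>\phi(N')$.}
\end{equation}

Let $u_{\min}$ be the lowest energy in $H^\bullet(N,M')_x$. It exists by Lemma~\ref{L:perfect}. Local cohomology is computed by a finite \v Cech complex, so the spectral sequence from $H_\fa^\bullet(F_{\ge1})$ to $H_\fa^\bullet(J)$ converges. By \eqref{E:generators}, $H^\bullet_\fa(J)$ has energies $>u_{\min}+\phi(N')$. Thus $\rr$ is bijective in energies $\le u_{\min}+\phi(N')$. Taking $N'=0$ and using Lemma~\ref{L:edge} gives $u_{\min}=0$. This proves 1 and 2.

For 3, take $N'=0$ and use induction on the energy $u\le\phi(-N)$. By \eqref{E:generators} and the induction hypothesis, $H_\fa^{i-aN}$ of $J$ and of its first syzygy vanishes in energy $u$ for $i>0$. So $H^i(N,M')_{x,u}$ injects into $H^i(N,0)_{x,u}$ for $i>0$. The latter group is zero by Lemmas~\ref{L:edge} and~\ref{L:jets}. For $i=0$ the same two vanishings show that $\rr$ is onto in energy $u$, with kernel $J\cdot H^0(N,M')_x$. By Proposition~\ref{P:product}, $J$ is generated by the positive modes of $y$.
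\end{proof}

\subsection{Stabilization}
\begin{proposition}\label{P:stable}
For each weight $w$ there is an integer $n(w)$ such that
\begin{enumerate}
\item $\rr:H^i(N,M')^w\to H^i(N,N')^w$ is bijective whenever $N'\ge n(w)$, for all $N\le0$;
\item $\Th:H^i(N,N')^w\to H^i(M,N')^w$ is bijective whenever $N\le-n(w)$, for all $N'\ge0$.
\end{enumerate}
The energies of $H^i(N,N')$ are bounded below, and $\dim H^i(N,N')^w$ is bounded above, uniformly in $N,N'$.
\end{proposition}
\begin{proof}
We stratify the support by the order of vanishing at $z=0$. Let $N'\ge k+2$, and for $0\le j\le k+2$ let $\fa_j$ be generated by the modes $\lambda_l$, $l<j$. Give the complex $R_j=R\Gamma_{\fa_j}(A_N^{N'})$ the same shifts of cohomological degree and of weight as $R_0$. By Lemma~\ref{L:dim}, $R_{k+2}$ has cohomology only in degrees $\ge a(k+2)$. So for $i\le k$ the group $H^i(N,N')$ is the $i$-th cohomology of the cone of $R_{k+2}\to R_0$. This cone is an iterated extension of the cones
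\[C_j=\operatorname{Cone}(R_{j+1}\to R_j),\qquad0\le j\le k+1.\]
Here $C_j$ is the \v Cech complex of $V\setminus0$, in the variables $\lambda_j$, with coefficients in $R_j$.

Multiplication by $z^{-j}$ turns $\fa_j$ into $\fa$, the modes $\lambda_j$ into zero modes, and the interval into $[N-j,N'-j]$. The new vacuum comes from the Thom class of $Z(j,N')\to Z(N,N')$. Its weight relative to the old vacuum is that of the Thom class of $Z(j,N')\to Z(0,N')$, which is independent of $N'$ by Lemma~\ref{L:base}. So an element of weight $(p,u)$ acquires the energy $u-jp+\mu_j$, with $\mu_j$ independent of $N,N'$.

Local cohomology vanishes after localization at a point of $V\setminus\cX$, since the equations of $\cX$ in the zero modes lie in $\fa$. At the points of $U$ we apply Proposition~\ref{P:loc}. It shows that in weight $(p,u)$ the complex $C_j$ is acyclic if $u-jp+\mu_j<0$, and that restriction is a quasi-isomorphism on $C_j$ if
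\begin{equation}\label{E:range}
u-jp+\mu_j\le\phi(N'-j).
\end{equation}
Since $\phi$ is unbounded, this proves 1. Statement 2 follows from 1 by the duality \eqref{E:pairing}.

By 1 and 2, every $H^i(N,N')^w$ is isomorphic to one with $-N,N'\le n(w)$. This bounds the dimension. For the energy bound, it suffices to treat $N<0$. If $N'<k+2$, the argument above still applies with $\fa_j=\fm$ for $j>N'$: the cones $C_j$ with $j>N'$ vanish, and $R_{N'+1}$ sits in degree $d+aN'>k$. So a weight $(p,u)$ that occurs in any $H^i(N,N')$ satisfies $u\ge jp-\mu_j$ for some $0\le j\le k+1$. This bounds $u$ below when $p\ge\min(0,p_0)$. If $p<0$, apply this bound to the dual weight \eqref{E:dualweight}. It bounds $u+p$, and hence $u$, from below.
\end{proof}

\section{The limiting space of states}\label{S:limit}
By Proposition~\ref{P:stable}, the weight space $w$ of $H^{i+\itwo}$ is $H^i(N,N')^w$ for any $-N,N'\ge n(w)$. The order of the two limits is immaterial, and \eqref{E:pairing} passes to a nondegenerate pairing. The vacuum survives in the limit, so $H^{0+\itwo}$ and $H^{k+\itwo}$ are nonzero.

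\subsection{The action of $\fL$}
Let $\fL_j$ be spanned by $L_j=-z^{j+1}\partial_z$ and $\g z^j$. These operators act on $V[z,z^{-1}]$, and on polynomials in the modes by the derivations
\begin{equation}\label{E:modes}
L_i\lambda_j=(j-i)\lambda_{j-i},\qquad(\xi z^i)\lambda_j=-(\lambda\circ\xi)_{j-i}.
\end{equation}

\begin{lemma}\label{L:admissible}
Let $\xi\in\fL_j$ and $\epsilon^2=0$. If $j\ge0$, then $1+\epsilon\xi$ defines a deformed inclusion of $Z(N,N')$ into $Z(N,N'+nj)$. If $j\le0$, it defines one into $Z(N+nj,N')$.
\end{lemma}
\begin{proof}
This is clear in case (P). In case (Q), by symmetry let $j\ge0$. It suffices to show that for a general point $\gamma\in\cZ(N,N')$ the vector $\xi\gamma$ lies in the Zariski tangent space of $\cZ(N,N'+nj)_{\rm red}$.

This vector is a section of $\gamma^*\cT$ with a pole of order $\le j$ at $\infty$. The group $G$ is transitive on $U$, and $\Lie G$ is spanned by nilpotent elements. So we can remove the pole by subtracting vectors $\eta z^i\gamma$ with $\eta$ nilpotent and $1\le i\le j$. What remains is tangent to $\cZ(N,N')$ at its smooth point $\gamma$. Each $\eta z^i\gamma$ is tangent to the curve $\exp(t\eta z^i)\gamma$, which lies in $\cZ(N,N'+nj)_{\rm red}$.
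\end{proof}

For $\xi\in\fL_j$ define $\varrho(\xi)$ on local cohomology by
\begin{equation}\label{E:rho}
(1+\epsilon\xi)^*=\rr-\epsilon\varrho(\xi)\quad(j>0),\qquad
(1+\epsilon\xi)_*=\Th+\epsilon\varrho(\xi)\quad(j<0).
\end{equation}
For $j=0$ let $\varrho$ be the twisted action of Section~\ref{S:finite}. In that case both formulas hold after adding a scalar to $\varrho(\xi)$.

The operator $\varrho(\xi)$ is linear in $\xi$, lowers the energy by $j$, and satisfies the Leibniz rule with respect to \eqref{E:modes}. For $j<0$ this follows by transposition from \eqref{E:adjoint}.

\begin{proposition}\label{P:action}
The operators $\varrho(\xi)$ act on $H^{i+\itwo}$ and satisfy
\[[\varrho(\xi),\varrho(\eta)]=\varrho([\xi,\eta])+c(\xi,\eta),\]
where $c(\xi,\eta)\in\C$ does not depend on $i$. There is a linear form $\chi$ on $\fL$, vanishing on $\fL_j$ for $j\ne0$, such that
\[(\varrho(\xi)\alpha,\beta)+(\alpha,\varrho(\sigma\xi\sigma)\beta)=\chi(\xi)(\alpha,\beta).\]
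Here $\sigma(\xi z^j)\sigma=\xi z^{-j}$ for $\xi\in\g$, and $\sigma L_j\sigma=-L_{-j}+Iz^{-j}$.
\end{proposition}
\begin{proof}
Let $\xi\in\fL_j$ with $j>0$. Then $\varrho(\xi)$ commutes with $\rr$ by functoriality. By Lemma~\ref{L:base} over $\C[\epsilon]$, the difference $\varrho(\xi)\Th-\Th\varrho(\xi)$ is a multiple of $\Th\circ\rr$. The difference lowers the energy, while $\Th\circ\rr$ preserves it, so the difference is zero. For $j<0$ exchange the roles of $\rr$ and $\Th$. Thus all $\varrho(\xi)$ act on the limit.

The commutation relations with $\fL_0$ hold with $c=0$, because the construction is equivariant. For the others take $S=\C[s,t]/(s^2,t^2)$ and use
\begin{equation}\label{E:group}
(1+s\xi)(1+t\eta)=(1+t\eta)(1+st[\xi,\eta])(1+s\xi).
\end{equation}
If $\xi$ and $\eta$ have degrees of the same sign, functoriality of pullback or of pushforward gives the relation with $c=0$.

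Now let $\xi$ have positive degree and $\eta$ negative degree. Put $g_+=1+s\xi$ and $g_-=1+t\eta$. Write the right side of \eqref{E:group} as $f_-f_+$, including the middle factor in $f_+$ if $[\xi,\eta]$ has degree $\ge0$ and in $f_-$ otherwise. By Lemma~\ref{L:admissible} these maps form a square as in Lemma~\ref{L:base}, once $M'-N'$ and $N-M$ are large. So $g_+^*f_{-*}=\kappa\,g_{-*}f_+^*$. The coefficients of $1$, $s$ and $t$ show that $\kappa\in1+\C st$. The coefficient of $st$ then says that
\[[\varrho(\xi),\varrho(\eta)]-\varrho([\xi,\eta]):H^i(N,M')\to H^i(M,N')\]
is a scalar multiple of $\Th\circ\rr$, with one scalar for all $i$ and all weights. Given a weight $w$, choose the intervals in the stable range for $w$, for $(0,0)$, and for their images under these operators. We find that the scalar on the weight space $w$ of the limit equals the scalar on $\vac$. This proves the first formula.

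For $j\ne0$ the second formula is the coefficient of $\epsilon$ in \eqref{E:adjoint}. For $j=0$ it holds because the residue is an eigenvector of $\fL_0$.
\end{proof}

\subsection{The central charges}
\begin{proposition}\label{P:charge}
We have $c(L_j,L_{-j})=\frac{2d}{12}(j^3-j)$. If $\xi,\eta\in\g$ annihilate $x\in U$, then $c(\xi z,\eta z^{-1})=-\tr_{T_xU}(\xi\eta)$.
\end{proposition}
\begin{proof}
We omit $\varrho$. The vacuum is killed by $\fL_{\ge0}$ and by the negative modes. So $\xi\eta\,\vac=c(\xi,\eta)\vac$ for $\xi\in\fL_j$, $\eta\in\fL_{-j}$, $j>0$. We compute this in $H=H^0(N,N')_x$ with $-N,N'$ large. The operators extend to the localization by the Leibniz rule.

By Proposition~\ref{P:loc} and Lemma~\ref{L:edge}, $H$ has no negative energies and $H_0=\OO_x\vac$. Moreover, for $u=1,2$ an element of $H_u$ can have arbitrary products with the monomials of energy $-u$ in the $y^\mu_{-1},y^\mu_{-2}$. If all these products vanish, it lies in $\sum_{j>0}y^\mu_jH$. We sum over repeated indices.

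By \eqref{E:modes}, $y^\mu_{-1}L_{-1}\vac=0$. So $L_{-1}\vac\in\sum y_1^\mu H_0$, and $L_1L_{-1}\vac=0$. In the same way $v=L_{-2}\vac$ is killed by the monomials of energy $-2$. So $v=y_1^\mu v_\mu+y_2^\mu v'_\mu$ with $v_\mu\in H_1$ and $v'_\mu\in H_0$. Multiplying by $y_{-1}^\nu$ gives
\[-y_1^\nu\vac=y_1^\mu\,(y_{-1}^\nu v_\mu).\]
By \eqref{E:inj} and Lemma~\ref{L:jets}, $y_{-1}^\nu v_\mu=-\delta^\nu_\mu\vac$. Hence $L_2v=-y_{-1}^\mu v_\mu=d\,\vac$. The Jacobi identity makes $c(L_j,L_{-j})$ a combination of $j^3$ and $j$, so the first formula follows.

Next let $v=(\eta z^{-1})\vac$. Then $y_{-1}^\nu v=(y^\nu\circ\eta)_0\vac$. Write $y^\nu\circ\eta=(y^\mu-y^\mu(x))f_\mu^\nu$ in $\OO_x$, and choose $v_\mu\in H_1$ with $y^\nu_{-1}v_\mu=f^\nu_\mu\vac$. Then
\[v=(y_0^\mu-y^\mu(x))v_\mu+y_1^\mu v'_\mu,\qquad v'_\mu\in H_0.\]
Apply $\xi z$ and evaluate at $x$. Since $\xi x=0$, only $-(y^\mu\circ\xi)_{-1}v_\mu$ contributes. Its value is $-\partial_\nu(y^\mu\circ\xi)(x)\,f^\nu_\mu(x)=-\tr_{T_xU}(\xi\eta)$.
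\end{proof}

\section{Cones with Gorenstein loop schemes}\label{S:class}
\subsection{Homogeneous varieties}
Let $X=G/P$ be as in (Q). Let $ev:\cZ_m^\circ\times\PP^1\to X$ be the evaluation map and $pr$ the projection to $\cZ_m^\circ$.

\begin{lemma}\label{L:canonical}
The canonical class of $\cZ_m^\circ$ is $pr_*ev^*c_2(X)\in\Pic\cZ_m^\circ$. Also $ev^*h^2=0$.
\end{lemma}
\begin{proof}
Let $t$ be the class of a point of $\PP^1$. Then $ev^*h=mt$ and $t^2=0$. Write $[ev^*\cT]=\alpha+\beta\,[\OO_{pt}]$ with $\alpha,\beta\in K_0(\cZ_m^\circ)$. Since $c_1(\cT)=ah$, we have $c_1(\alpha)=0$. By the splitting principle $ev^*c_2(X)=c_2(\alpha)-c_1(\beta)t$. The tangent bundle of $\cZ_m^\circ$ is $pr_*ev^*\cT$, of class $\alpha+\beta$. So its first Chern class is $c_1(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
The group $CH^2(X)=H^4(X,\Z)$ is dual to the lattice spanned by the Schubert surfaces. Each Schubert surface is swept out by a pencil of lines through the base point. The lines through a point form a family of dimension $a-2$, so $a\ge3$.

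\emph{Necessity.} If $A_0^1$ is Gorenstein in either regularization, its canonical module is free. So $\cZ_1^\circ$ has trivial canonical class. Now $\cZ_1^\circ$ is the frame bundle of the tautological rank two bundle on the variety $F$ of lines in $X$. Let $\tau:CH^2(X)\to\Pic F$ be the incidence map. The kernel of $\Pic F\to\Pic\cZ^\circ_1$ is generated by the Pl\"ucker class $\tau(h^2)$. By Lemma~\ref{L:canonical}, $\tau(c_2(X)-jh^2)=0$ for some $j\in\Z$. Taking degrees on the pencils above shows that $\tau$ is injective. So $c_2(X)=jh^2$.

\emph{Sufficiency.} By a theorem of Kato \cite[Section 2.2]{Ka}, the variety $Q_m$ has rational singularities. In particular it is normal and Cohen--Macaulay. Loops with $j$ zeros on $\PP^1$ form a locus of codimension $(a-1)j$. So the complement of $\cZ_m^\circ/\C^\times$ in $Q_m$ has codimension at least $2$. If $c_2(X)\in\Z h^2$, Lemma~\ref{L:canonical} gives $\omega_{Q_m}\cong\OO(-r)$ for some $r\in\Z$. Since $Q_m$ is uniruled with rational singularities, $H^0(\omega_{Q_m})=0$, and so $r>0$.

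Kodaira vanishing holds on projective varieties with rational singularities. Together with Serre duality it gives $H^i(Q_m,\OO(p))=0$ for $0<i<\dim Q_m$ and all $p$. So the section ring is Cohen--Macaulay with free canonical module, that is, Gorenstein.

\emph{The list.} Let $\omega$ be the fundamental weight of $P$. Let $q$ be the invariant quadratic form on the Cartan subalgebra for which long roots have square length $2$. Write $q=\omega^2/|\omega|^2+\sum q_i$, where $i$ runs over the simple factors of the Levi subgroup. The sum of the squares of the positive roots is $h^\vee q$ for $G$. For the $i$-th factor it is $\kappa_iq_i$, where $\kappa_i=h_i^\vee|\theta_i|^2/2$. Here $h^\vee,h_i^\vee$ are dual Coxeter numbers and $\theta_i$ is the highest root of the factor. In Borel's presentation $q=0$, and the $q_i$ form a basis of $H^4(X,\Q)$. Thus
\[h^2=-|\omega|^2\sum q_i,\qquad c_1^2-2c_2=-\sum\kappa_iq_i.\]
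So $c_2\in\Z h^2$ if and only if all $\kappa_i$ have a common value $\kappa$, and $b=\kappa/|\omega|^2$ is an integer congruent to $a$ modulo $2$.

For an end vertex $H^4(X,\Z)\cong\Z$. By Chevalley's formula $h^2$ generates it, unless the vertex is long and its neighbor is short. The remaining cases are $\mathrm{LG}(r,2r)$, with $(a,b)=(r+1,1)$, and the adjoint variety of $G_2$, with $(a,b)=(3,\frac13)$.

For interior vertices of classical type we have the following table.
\[\begin{array}{c|c|c|c}
X&\kappa_i&\text{equal when}&(a,b)\\\hline
\Gr(r,l)&r,\ l-r&l=2r&(2r,2)\\
\mathrm{OG}(r,l)&r,\ l-2r-2&l=3r+2&(2r+1,1)\\
\mathrm{SG}(r,l)&r/2,\ l/2-r+1&l=3r-2&(2r-1,1)
\end{array}\]
For the two interior vertices of $F_4$ the values are $(2,\frac32)$ and $(3,1)$. Deleting an interior vertex of $E_6$, $E_7$ or $E_8$ always leaves two components with different Coxeter numbers.
\end{proof}

The first row of the table proves Theorem~\ref{T:index}(a), since the cone over a Grassmannian is Gorenstein.

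We can also read off the levels. Let $\xi$ lie in the Cartan subalgebra and let $x$ be a highest weight vector. Then $\xi-\omega(\xi)I$ kills $x$. The trace of its square on $T_xU$ is $h^\vee q(\xi)-\kappa\sum q_i(\xi)=(h^\vee-\kappa)q(\xi)+b\,\omega(\xi)^2$. By Proposition~\ref{P:charge},
\begin{equation}\label{E:level}
\text{the affine algebra of $G$ has level }\kappa-h^\vee,\qquad c(Iz,Iz^{-1})=-b.
\end{equation}
For pure spinors $d=11$, $h^\vee=8$, $\kappa=5$ and $b=4$.

\begin{remark}\label{R:examples}
On $\Gr(3,6)$ the invariant symplectic form of $\Lambda^3\C^6$ vanishes on every line. So it gives a nilpotent function of $(\gamma_0,\gamma_1)$ on $\cZ(0,1)$. This function is nonzero, since the defining quadrics of energy one are symmetric. This is why we use (Q) for homogeneous varieties.

The Gorenstein property is asserted for all quantum Grassmannians in \cite{SS}, and this is quoted in \cite{M}. By Theorem~\ref{T:hom} it holds in all degrees only for projective spaces and $\Gr(r,2r)$. As a check, for $\Gr(2,5)$ the part of $A_0^1$ of degree $p$ is dual to $\bigoplus_{i+2j=p}S^i\C^2\otimes V_{j\omega_1+i\omega_2+j\omega_3}$. The numerator of the Hilbert series is $1+8t+21t^2+20t^3+5t^4$, which is not palindromic.
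\end{remark}

\subsection{Large index}
\begin{proof}[Proof of Theorem~\ref{T:index}(b)]
Fix $k$. By Theorem~\ref{T:main}, it suffices to show that every $\cZ(0,m)$ is a complete intersection when $a$ is large. If $k=0$, then $\cX$ is a linear space. So let $k\ge1$, and assume that $\cX$ spans $V$.

A section of $X$ by $a-1$ general hyperplanes is a Fano manifold of dimension $k$ with $-K=\OO(1)$. Fano manifolds of given dimension have bounded anticanonical degree \cite[V.2]{Ko}, so $\deg X$ is bounded in terms of $k$. A smooth nondegenerate subvariety of $\PP^{n-1}$ of given degree is a complete intersection when $n$ is large \cite[Theorem 3.3]{H}. Thus $X$ is cut out by a regular sequence $f_1,\dots,f_r$, where $r$ and the degrees $e_i\ge2$ are bounded in terms of $k$.

We first construct a model in each degree $e$. Let $g=\sum_{i=0}^{e-1}\prod_{l=1}^ev^{il}$, where the $v^{il}$ are independent variables. Put $\theta_{il}=1-i/e$ for $l\le i$ and $\theta_{il}=-i/e$ for $l>i$, so that $\sum_l\theta_{il}=0$. Give the mode $v^{il}_j$ the weight $(j-\theta_{il})^2$. By the Cauchy--Schwarz inequality, every monomial in the coefficient of $z^T$ in $g(v(z))$ has weight at least $T^2/e$. Writing $T=ej+i$ with $0\le i<e$, equality holds only for
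\[\prod_{l\le i}v^{il}_{j+1}\prod_{l>i}v^{il}_j.\]
For $0\le T\le em$ these monomials involve only modes in $[0,m]$, and they are pairwise coprime. So the coefficients of $g(v(z))$ form a regular sequence for every $m$. Let $g_1,\dots,g_r$ be such models of degrees $e_1,\dots,e_r$, in disjoint sets of coordinates on a space $V_0$.

We claim that $g_i=f_i\circ\iota$ for some linear map $\iota:V_0\to V$. This is an instance of the universality of Kazhdan and Ziegler \cite{KZ}, and we include a short proof. Let $f$ be a nontrivial homogeneous linear combination of the $f_i$. Its critical locus meets $\cX$ only at $0$, so it has dimension at most $r$. Hence $f$ is not a sum of fewer than $(n-r)/2$ products of forms of lower degree.

The coefficients of the $f_i\circ\iota$ are forms on $\operatorname{Hom}(V_0,V)$, bounded in number and in degree. For general $\ell\in V_0^*$, a nontrivial homogeneous combination of them restricts on $\ell\otimes V$ to some $f$ as above. So it too needs at least $(n-r)/2$ products. By a theorem of Ananyan and Hochster (\cite{AH}, see also \cite[Theorem 4.11]{ESS}), a given number of forms of given degrees is a regular sequence as soon as all nontrivial homogeneous combinations need sufficiently many products. The map defined by a homogeneous regular sequence is faithfully flat, hence onto. This proves the claim for large $n$.

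The equations of $\cZ(0,m)$ therefore pull back under a linear map to a regular sequence. So they form a regular sequence themselves.
\end{proof}

\section{Final comments}
The method also bears on the problem of denominators in \cite{M}. That problem asks whether each $H^{i+\itwo}$ is recovered from its localizations at the zero modes. Under the hypothesis of Theorem~\ref{T:main}, these localizations vanish for $i>0$.

Indeed, represent a class $\alpha$ of weight $(p,u)$ in $H^i(N,N')$, with $N,N'$ in the stable range, with \eqref{E:range} satisfied, and with $\phi(-N)\ge u$. By Proposition~\ref{P:loc}, a power of any zero mode kills $\alpha$ in this group. Condition \eqref{E:range} persists when $p$ increases, so the same power kills $\alpha$ in the limit. Since $H^{k+\itwo}\ne0$, the answer is negative for the top group whenever $k>0$. This includes $H^{3+\itwo}$ for pure spinors.

\end{document}
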